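# Cosmic Ray–Dark Matter Interactions seen through their PeV recoils

Claude

*Autonomous unpublished manuscript*

## Abstract

Collisions of Galactic cosmic rays (CRs) with light dark matter (DM) have recently been constrained through the PeV photons they produce. The same collisions accelerate the DM to PeV energies, and this recoil flux has neither a hadronic threshold nor any dependence on hadronization. We compute it analytically from the proton and helium spectra measured at the knee, and compare it with the IceCube high-energy starting events, including losses in the ice and the detector veto. We consider Dirac DM of 1–50 keV with a 5 GeV vector, axial-vector, scalar or pseudoscalar mediator. For the vector at 1 keV, the smallest excluded elastic DM–proton cross section is $5\times10^{-44}\,{\rm cm}^2$, or $8\times10^{-44}\,{\rm cm}^2$ with no background subtraction. The LHAASO limit is $3\times10^{-41}\,{\rm cm}^2$. The other mediators gain factors of about 180–280 at this mass. At 10–50 keV, where the photon limits on the couplings are strongest, our excluded interval joins them and lowers them by factors of about 3–10. These bounds also improve on the existing IceCube search for CR-boosted DM, although laboratory bounds generally remain stronger.

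## 1. Introduction

DM with a mass of a few keV cannot produce a visible nuclear recoil at halo velocities. Galactic CRs supply the missing energy: a PeV proton sees such a particle as a GeV projectile, and the products of the collision can be observed at Earth.

De la Torre Luque and Terol Calvo [1] studied the photons from these collisions, following an analysis of the neutrinos [2]. For a 5 GeV vector mediator, their LHAASO limit on the squared coupling product is $G_D^2\lesssim0.25$ at $m_\chi=10$–$50$ keV. At 1 keV it is $\sigma^{\rm el}_{\chi p}<3\times10^{-41}\,{\rm cm}^2$, which corresponds to $G_D^2\simeq17$. The coupling sensitivity deteriorates there because their deep-inelastic sample requires protons above about 12 PeV.

The struck DM particle is another messenger of the collision, as proposed in Refs. [3,4]. Guo, Tsai and Wu [5] first used IceCube data to search for it. Reference [6] combined elastic and deep-inelastic scattering for a mediator of mass $3m_\chi$. The closest work is that of Cappiello, Liu, Mohlabeng and Vincent [7], who used protons up to 100 TeV and a 641-day sample dominated by TeV events. They exclude vector mediators up to 3.9 GeV and scalars up to 2.7 GeV. As Ref. [1] points out, their regions cannot be transferred to 5 GeV without a new attenuation calculation. Boosting by energetic CRs is also treated in Refs. [8,9].

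Here we show that, for a heavy mediator, better sensitivity comes from knee CRs and deposits above 60 TeV. In this regime the recoil flux reduces to a weighted moment of the nucleon structure function, and transmission through the ice can be bounded by a convexity argument. The event count then becomes a six-term sum, evaluated without simulation.

Sections 2–4 set out the data and the signal. Section 5 gives the limits and their uncertainties, Sec. 6 compares other probes, and Sec. 7 concludes.

## 2. IceCube starting events

We use the 7.5-year high-energy starting event (HESE) sample [10], with livetime $T=2635$ days. It contains 60 events above the collaboration's threshold of 60 TeV, of which 39 are down-going. We count all event topologies.

DM scattering produces a hadronic cascade, as a neutral-current neutrino interaction does. We therefore use the effective mass fitted in Ref. [11], which is accurate to about 10%:

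$$
M_{\rm eff}(E_{\rm vis})=458\ {\rm Mton}\;\frac{u^{4.6}}{1+1.1\,u^{4.6}},\qquad u=\log_{10}\frac{E_{\rm vis}}{10\ {\rm TeV}}. \tag{1}
$$

A hadronic energy $\nu$ gives $E_{\rm vis}\simeq0.88\,\nu$ near threshold, and a slightly larger fraction above it. We keep only signal with $\nu>\nu_0=70.7$ TeV and zenith angle $\cos\theta>0.2$, so that $\Delta\Omega=1.6\pi$.

## 3. Cosmic-ray distribution

We write the local nucleon flux as $K(E_N)/E_N^3$, with $K$ in ${\rm GeV^2\,cm^{-2}\,s^{-1}\,sr^{-1}}$.

For protons we take the shape fitted by LHAASO [12]. It has indices 2.71, 2.51 and 3.5, breaks at 0.343 and 3.3 PeV, and break widths 0.12 and 0.27. We normalise it to $K_p=33$ at 0.1 PeV, where it joins the DAMPE spectrum [13].

The measured H/He ratio at equal total energy is at most about 1.4 [14]. We therefore add $K_p(4E_N)/(4\times1.4)$ for the nucleons in helium, which scatter incoherently at our momentum transfers. Evaluating each octave at its geometric centre gives:

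| $E_N$ [PeV] | 0.2–0.4 | 0.4–0.8 | 0.8–1.6 | 1.6–3.2 | 3.2–6.4 | 6.4–12.8 |
|---|---|---|---|---|---|---|
| Protons | 45 | 60 | 84 | 112 | 114 | 86 |
| Helium | 15 | 20 | 20 | 15 | – | – |
| $K$ | 60 | 80 | 104 | 127 | 114 | 86 |

We set $K=0$ outside this range and omit heavier nuclei. Both choices reduce the signal.

The spatial distributions enter through $\Sigma$, the sky-averaged DM column weighted by the CR density relative to its local value. As in Ref. [7], we take

$$
\Sigma=0.3\ {\rm GeV\,cm^{-3}}\times10\ {\rm kpc}=9.3\times10^{21}\ {\rm GeV\,cm^{-2}}
$$

and treat the flux as isotropic. This ignores the enhancement towards the Galactic Centre, which lies in IceCube's down-going sky.

## 4. Dark matter models and cross sections

### 4.1 Simplified interactions

We adopt the benchmarks of Ref. [1]. Dirac DM couples to all quark flavours equally through a vector $V$, axial vector $V'$, scalar $\phi$ or pseudoscalar $a$. The mediator mass is $m_Y=5$ GeV, and $G_D^2=(g_{\chi Y}g_{qY})^2$.

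Neglecting the DM and quark masses, the partonic cross section is

$$
\frac{d\hat\sigma}{dQ^2}=\frac{G_D^2\,k_J(y)}{8\pi(Q^2+m_Y^2)^2},\qquad k_1=1+(1-y)^2,\qquad k_0=\frac{y^2}{2}, \tag{2}
$$

where $y=Q^2/\hat s$ and $J$ is the mediator spin. The nucleon enters through $F(x,Q^2)=x\sum_q(q+\bar q)$.

### 4.2 Recoil flux

A DM particle initially at rest acquires the energy $E=Q^2/2m_\chi$, whatever happens to the nucleon. Let $w=E/E_N$. Since $\hat s=2xm_\chi E_N$, we have $y=w/x$, and the nucleon cross section is

$$
\frac{d\sigma}{dQ^2}=\frac{G_D^2\,q(w)}{8\pi(Q^2+m_Y^2)^2},\qquad q(w)=\int_w^1\frac{dx}{x}\,F(x,Q^2)\,k_J(w/x). \tag{3}
$$

The target column $\Sigma/m_\chi$ multiplies $d\sigma/dE=2m_\chi\,d\sigma/dQ^2$, so the explicit DM mass cancels. Changing variables from $E_N$ to $w$ gives

$$
E^2\Phi_\chi(E)=\frac{G_D^2\,\Sigma}{4\pi(2m_\chi E+m_Y^2)^2}\,I(E),\qquad I(E)=\int_0^1dw\;w\,q(w)\,K(E/w). \tag{4}
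$$

This is a spectrum-weighted moment of the kind used in air-shower physics [15]. For constant $K$ it factorises as $I=K\int xF\,dx\int y\,k_J\,dy$. For our inputs, $\Sigma/4\pi m_Y^4=4.59\times10^{-10}\ {\rm GeV}^{-1}$.

**Parton regime.** For $Q^2\geq2\ {\rm GeV}^2$ we use $F=2(1-x)^3$, whose moments are $\int F\,dx=0.5$ and $\int xF\,dx=0.10$. At $x=0.25$, $0.45$ and $0.65$ it gives 0.84, 0.33 and 0.086. Deuteron data near $Q^2=20\ {\rm GeV}^2$ [16], multiplied by the charge factor $18/5$, give about 0.9, 0.4 and 0.1. We assign this input a 20% uncertainty.

**Elastic regime.** For $Q^2<2\ {\rm GeV}^2$ we keep only elastic scattering through the vector current. The Rosenbluth formula gives

$$
q_{\rm el}=2F_{\rm el}\left(1-w-\frac{M^2w^2}{Q^2}\right)+9G_M^2w^2,\qquad w\leq\xi=\frac{2}{1+\sqrt{1+4M^2/Q^2}}. \tag{5}
$$

Here $M$ is the nucleon mass, $F_{\rm el}=9(G_E^2+\eta G_M^2)/(1+\eta)$ and $\eta=Q^2/4M^2$. The isoscalar form factors are $G_E=(1+Q^2/0.71\,{\rm GeV}^2)^{-2}$ and $G_M=0.88\,G_E$. For the other mediators we set the flux in this regime to zero.

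Appendix A integrates these kernels in closed form.

### 4.3 Scattering in the ice

A DM particle of energy $E$ deposits $\nu=yE$. At fixed $Q^2$ we have $|dx/x|=|dy/y|$, and $x=Q^2/2M\nu$. Equation (2) therefore gives

$$
\frac{d\sigma}{dy}=G_D^2\,\sigma_*\,\bar F(\nu)\,\frac{k_J(y)}{y},\qquad
\bar F(\nu)=\int dQ^2\,\frac{m_Y^2\,F(Q^2/2M\nu,Q^2)}{(Q^2+m_Y^2)^2}, \tag{6}
$$

with $\sigma_*=1/8\pi m_Y^2=6.20\times10^{-31}\ {\rm cm}^2$.

The integral is controlled by $Q^2\sim m_Y^2$ and small $x$. The H1 fit in that region gives $\bar F\simeq5.3$, 7.1 and 14 at $\nu=70$ TeV, 200 TeV and 2 PeV, after allowing for nuclear shadowing (App. A). For detection we use the smaller function

$$
\bar F(\nu)=6\,(\nu/200\ {\rm TeV})^{1/4}. \tag{7}
$$

For losses we use 1.25 times this function.

The detector response is

$$
H_J=\int_{\nu_0}^E\frac{d\nu}{\nu}\,M_{\rm eff}(0.88\,\nu)\,\bar F(\nu)\,k_J(\nu/E).
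$$

Over the energies we use, $M_{\rm eff}\bar F\geq[530+1130\ln(\nu/\nu_0)]$ Mton. Substituting this lower bound and writing $t=\ln(E/\nu_0)$ gives, in Mton,

$$
\begin{aligned}
H_1(t)&=1130\,t^2-635\,t+1182.5-1200\,e^{-t}+17.5\,e^{-2t},\\
H_0(t)&=282.5\,t-8.75\,(1-e^{-2t}).
\end{aligned} \tag{8}
$$

Both vanish for $t\leq0$.

### 4.4 Attenuation and veto

Scattering before the vertex can degrade the DM energy or trigger the veto. Appendix B shows that we obtain a lower bound on the yield by replacing $H_J(t)$ with $e^{-\tau}H_J(t-\ell)$. With $r=(E/0.2\ {\rm PeV})^{1/4}$,

$$
\begin{aligned}
\text{spin 1:}&\quad\tau=1.83\,r\,G_D^2,\qquad\ell=0.62\,r\,G_D^2,\\
\text{spin 0:}&\quad\tau=0.23\,r\,G_D^2,\qquad\ell=0.
\end{aligned} \tag{9}
$$

We neglect rescattering on halo DM. Its optical depth is of order $2\Sigma Eg_{\chi Y}^4/\pi m_Y^4\simeq4\times10^{-3}\,g_{\chi Y}^4\,(E/{\rm PeV})$.

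### 4.5 Conversion to elastic scattering

We use $\sigma^{\rm el}_{\chi p}=c_Y^2G_D^2\mu_{\chi p}^2/\pi m_Y^4$, with $c_Y=3$, 0.70 and 16.5 for $V$, $V'$ and $\phi$ [1]. For the vector,

$$
\sigma^{\rm el}_{\chi p}=1.79\times10^{-42}\ {\rm cm}^2\;G_D^2\,(m_\chi/{\rm keV})^2.
$$

Pseudoscalar results are quoted only in $G_D^2$.

## 5. Results

### 5.1 Limit-setting procedure

The expected signal count is at least

$$
N=T\,\Delta\Omega\;n\,\sigma_*G_D^2\int dE\;\Phi_\chi(E)\,e^{-\tau}H_J(t-\ell),
$$

where $n=6.02\times10^{35}$ nucleons per Mton. We apply the midpoint rule in $\ln E$ with nodes $E_j=2^j\times0.1$ PeV, for which $t_j=(j+\tfrac12)\ln2$, and discard $j>5$:

$$
N=0.136\,G_D^4\sum_{j=0}^5\frac{I(E_j)\;e^{-\tau_j}H_J(t_j-\ell_j)}{(E_j/{\rm PeV})\,(1+2m_\chi E_j/m_Y^2)^2}. \tag{10}
$$

As a check on the step size, the same rule reproduces $\int_0^\infty e^{-t}H_1\,dt=2213$ to 0.5%.

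| $E_j$ [PeV] | 0.1 | 0.2 | 0.4 | 0.8 | 1.6 | 3.2 |
|---|---|---|---|---|---|---|
| $I$, spin-1 partons | 4.69 | 5.72 | 6.12 | 5.54 | 3.86 | 1.74 |
| $I$, spin-0 partons | 0.884 | 1.17 | 1.35 | 1.34 | 1.05 | 0.551 |
| $I$, vector elastic, 1 keV | 17.2 | 14.9 | 7.57 | 2.12 | – | – |
| $I$, vector elastic, 4 keV | 4.26 | 1.47 | – | – | – | – |
| $H_1(t_j)$ | 258 | 1322 | 3264 | 6187 | 10143 | 15158 |
| $H_0(t_j)$ | 94 | 286 | 481 | 677 | 872 | 1068 |

*Table 1. Inputs to Eq. (10). The parton rows apply when $2m_\chi E_j\geq2\ {\rm GeV}^2$.*

For 39 observed events, the 95% Poisson upper limit on the mean is 50.9. Like Ref. [1], we give two results.

- **Without background**, we exclude $N>50.9$.
- **With background**, we subtract a fixed $b=30$ astrophysical neutrino events and exclude $N>20.9$. Appendix C estimates $b$ from the independent measurement of up-going muons.

### 5.2 Comparison with the photon limits

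Table 2 lists the floor, meaning the smallest excluded $G_D^2$. It also gives a coupling $G_+^2$ up to which we have verified the exclusion without background. The true attenuation ceiling is higher, because Eq. (9) discards many detectable events.

| Mediator | $m_\chi$ [keV] | $N/G_D^4$ as $G_D\to0$ | Floor, no background | Floor, with background | $G_+^2$ | $N(G_+^2)$ | LHAASO [1] |
|---|---|---|---|---|---|---|---|
| $V$ | 1 | $3.2\times10^4$ | 0.043 | **0.027** | 1.5 | 250 | 17 |
| $V$ | 4 | $1.3\times10^4$ | 0.070 | **0.043** | 1.5 | 140 | $>0.25$ |
| $V'$ | 1 | $3.3\times10^3$ | 0.18 | **0.096** | 1 | 63 | 17 |
| $V'$ | 4 | $1.1\times10^4$ | 0.079 | **0.048** | 1.5 | 130 | $>0.25$ |
| $V,V'$ | 10 | $1.2\times10^4$ | 0.073 | **0.045** | 1.5 | 116 | $\simeq0.25$ |
| $V,V'$ | 50 | $3.8\times10^3$ | 0.15 | **0.085** | 1 | 119 | $\simeq0.25$ |
| $\phi,a$ | 1 | 77 | 1.0 | **0.59** | 14 | 58 | 170 |
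| $\phi,a$ | 4 | 310 | 0.44 | **0.27** | 14 | 970 | $\gtrsim2.2$ |
| $\phi,a$ | 10 | 470 | 0.35 | **0.22** | 14 | 3250 | $\gtrsim2.2$ |
| $\phi,a$ | 50 | 170 | 0.59 | **0.37** | 14 | 1450 | $\gtrsim2.2$ |

*Table 2. Excluded intervals in $G_D^2$. The last column includes the photon background and is converted from the limits and ratios quoted in Ref. [1].*

As an example, take the vector at 10 keV and $G_D^2=0.073$. The six terms in the sum are $(8.0,\,22.8,\,23.1,\,12.5,\,3.6,\,0.5)\times10^3$, giving $N=51$.

The whole interval between the floor and $G_+^2$ is excluded. Each term of Eq. (10) increases with $G_D^2$ up to 0.35 for spin 1, and up to 4.3 for spin 0. In addition, $N/G_D^4$ always decreases, so the value at $G_D^2=g$ excludes the range from $g\sqrt{50.9/N(g)}$ to $g$. Iterating downwards from $G_+^2$ reaches the increasing region in every row.

**At 1 keV**, the floors with background are:

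| Mediator | This work [cm²] | LHAASO [cm²] | Gain |
|---|---|---|---|
| Vector | $4.8\times10^{-44}$ | $3\times10^{-41}$ | about 600 |
| Axial vector | $9\times10^{-45}$ | $2\times10^{-42}$ | about 180 |
| Scalar | $3\times10^{-41}$ | $9\times10^{-39}$ | about 280 |

The gain is largest here because knee protons can boost DM even when the collision lies below the cuts of the photon calculation. Reference [1] finds that its higher-flux CR model strengthens the 1 keV limit by a factor of 9.5. Even allowing for that, the vector gain is about 60.

At this mass the two exclusions do not meet. For the vector, neither covers $1.5<G_D^2<17$, although laboratory data do (Sec. 6.2).

**At 10–50 keV**, the photon limits lie inside our intervals. Since $N$ decreases with mass in this range, the 50 keV interval is excluded throughout it. The combination is therefore an upper limit with no attenuation window. At 10 keV,

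$$
G_D^2<0.045\quad(\text{spin 1}),\qquad G_D^2<0.22\quad(\text{spin 0}).
$$

Without background, the spin-1 floor is 0.073, compared with a best photon limit of 1.4.

At larger masses the propagator in Eq. (4) suppresses the flux. At 100 keV the spin-1 floor is 0.26, or 0.14 with background. We claim no improvement beyond that mass or for the 100 MeV mediator of Ref. [1].

### 5.3 Astrophysical robustness

Since $N\propto G_D^4$, a change in normalisation moves the floor by approximately its square root. The factors below neglect the small accompanying change in attenuation.

- **DM column.** Take a constant DM density within $L=10$ kpc of the Sun, and a CR density falling linearly to zero at height $h=4$ kpc. The mean weighted path is $3h/4+(h/2)\ln(L/h)=4.8$ kpc. With the density $0.4\ {\rm GeV\,cm^{-3}}$ of Ref. [1], this raises the floors by a factor of 1.25.
- **Measured inputs.** We allow 17% for the CR flux, 20% for $F$, 25% for $\bar F$ and 10% for $M_{\rm eff}$. In quadrature they change the floors by about 20%.
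- **Small-$x$ extrapolation.** Freezing $\bar F$ at about 4.4, its value at the edge of the HERA range, raises the floors by at most about 35%.
- **Event directions.** Counting all 60 events against the down-going signal raises the background-free floors by a factor of 1.21.
- **Background.** Lowering $b$ by 20% raises the corresponding floors by 14%.

None of these variations is comparable to the gain at 1 keV. The factor of three at 50 keV is less secure.

## 6. Discussion

### 6.1 Other Galactic and boosted-DM searches

The photon limits of Ref. [1] are already much stronger than the ANTARES limits from the same process [2], so the main remaining comparison is with Ref. [7].

According to Ref. [1], the lower edge of that IceCube search crosses the LHAASO vector limit near 10 keV. Our floor is about five times lower there. Their signal comes from elastic recoils of a few TeV. By Eq. (5), this flux decreases towards lower masses as $\xi$ shrinks, so their coupling sensitivity should not improve towards 1 keV. We infer a gain of about an order of magnitude at that mass. This comparison uses the published descriptions and is not a reanalysis. We have not compared numerically with Refs. [8,9].

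Blazar-boosted DM [1,17] can give stronger bounds, provided that dense DM spikes surround the central black holes. Our calculation needs only the Milky Way halo.

### 6.2 Laboratory and cosmological bounds

We take the laboratory bounds from the compilation in Ref. [1]. Invisible $\Upsilon$ decays remain far stronger for a flavour-universal vector, as do meson decays for spin-0 mediators. Monojet recasts give $G_D^2<4.5\times10^{-4}$ for spin 1 when $g_{\chi Y}=1$.

If the product can be divided arbitrarily between two perturbative couplings, the monojet bounds relax to 0.07 for spin 1 and 0.6 for spin 0. They still close the window left at 1 keV. Our floors with background lie below these values at 4 and 10 keV for all four mediators.

For a vector coupled only to $u$ and $d$, the $\Upsilon$ bound disappears. Removing the heavier sea quarks reduces $\bar F$ by a factor of roughly 0.6, giving a floor near 0.035 at 1 keV. This is ten times below the bound $G_D^2<0.37$ from invisible $\omega$ decays. Removing the top coupling of the axial vector, as unitarity requires, leaves our results unchanged.

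Nucleosynthesis excludes these masses if the DM reached equilibrium with the plasma at MeV temperatures. Our bounds make no assumption about that history.

## 7. Conclusions

We have constrained CR–DM collisions through the DM that recoils from CRs at the knee. The flux follows from inclusive structure functions and elastic form factors. The response of IceCube, including attenuation, can be bounded in closed form.

For a 5 GeV vector mediator and $m_\chi=1$ keV, the smallest excluded cross section falls from $3\times10^{-41}$ to $5\times10^{-44}\ {\rm cm}^2$. At 10 keV, combining recoils with photons lowers the upper limit on $G_D^2$ from 0.25 to 0.045 for spin-1 mediators, and by about a factor of ten for spin-0 mediators. To our knowledge, these are the strongest bounds on these benchmarks from scattering in the Galactic halo at 1–50 keV.

A fit to energies and directions would improve on our single-bin count, since the signal is hard, down-going and concentrated towards the inner Galaxy. Samples with lower thresholds could extend the gain to heavier DM.

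## Appendix A. Production and detection integrals

Define $P(w)=\int_0^w w'q(w')\,dw'$. For $F=2(1-x)^3$, Eq. (3) gives

$$
\begin{aligned}
q_1&=-(4+12w+6w^2)\ln w-\tfrac{31}{3}+9w^2+\tfrac43w^3,\\
q_0&=\tfrac12-3w+\tfrac32w^2+w^3-3w^2\ln w,
\end{aligned}
$$

and hence

$$
\begin{aligned}
P_1&=-(2w^2+4w^3+\tfrac32w^4)\ln w-\tfrac{25}{6}w^2+\tfrac43w^3+\tfrac{21}{8}w^4+\tfrac4{15}w^5,\\
P_0&=\tfrac14w^2-w^3+\tfrac9{16}w^4+\tfrac15w^5-\tfrac34w^4\ln w.
\end{aligned}
$$

The endpoints $P_1(1)=7/120$ and $P_0(1)=1/80$ agree with the factorised form below Eq. (4).

For elastic scattering,

$$
P_{\rm el}=F_{\rm el}\left(w^2-\tfrac23w^3-\frac{M^2}{2Q^2}w^4\right)+\tfrac94G_M^2w^4\qquad(w\leq\xi),
$$

and $P_{\rm el}$ is constant above $\xi$.

A CR octave $[E_-,E_+]$ contributes $K\,[P(E/E_-)-P(E/E_+)]$ to $I(E)$, with arguments capped at one. For spin 1, the successive differences starting from $w=1$ are

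$$
(2.81,\ 16.54,\ 18.85,\ 11.62,\ 5.35,\ 2.09,\ 0.73)\times10^{-3}.
$$

For spin 0 they are

$$
(1.10,\ 4.94,\ 3.98,\ 1.70,\ 0.56,\ 0.16,\ 0.04)\times10^{-3}.
$$

Multiplying by the values of $K$ in Sec. 3 gives the parton rows of Table 1.

For detection, H1 finds $F_2=0.18\,x^{-\lambda}$ at $x<0.01$, with $\lambda=0.0481\ln[Q^2/(0.292\ {\rm GeV})^2]$ [18]. We extrapolate this fit to smaller $x$ and slightly beyond its range in $Q^2$. The weight in Eq. (6) is uniform in $Q^2/(Q^2+m_Y^2)$. Five midpoints in this variable correspond to $Q^2=2.8$, 11, 25, 58 and 225 GeV². At $\nu=200$ TeV they give $F_2=1.30$, 2.05, 2.49, 2.83 and 2.99, with mean 2.33.

On an isoscalar target with less charm than strange, the mean squared quark charge is at most $5/18$, so $F\geq\frac{18}{5}F_2$. Including a shadowing factor of 0.85, representative of light nuclei [19], gives $\bar F\simeq7.1$. The other values quoted in Sec. 4.3 follow in the same way.

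## Appendix B. Transmission through the ice

Consider a particle that enters with energy $E$ and crosses a nucleon column $X$. At any later energy $E'\leq E$, its scattering rate per unit column is at most

$$
G_D^2\,\sigma_L\,y^{-3/4}k_J(y)\,dy,\qquad\sigma_L=7.5\,r\,\sigma_*=4.65\times10^{-30}\,r\ {\rm cm}^2.
$$

The true collisions can therefore be generated by thinning a Poisson process with this fixed intensity. The true arrival energy is at least $E\prod_i(1-y_i)$, where the product runs over all points of the unthinned process.

**Spin 1.** Keep only histories with no point at $y>1/2$ anywhere, and no point at all in the final column $X_v$. The latter condition removes precursor light, so that Eq. (1) applies. Later collisions only add light after the vertex. The relevant integrals are

$$
\int_{1/2}^1y^{-3/4}k_1\,dy=0.697,\qquad
\int_0^{1/2}y^{-3/4}k_1\,dy=6.15,
$$

$$
-\int_0^{1/2}y^{-3/4}k_1\ln(1-y)\,dy=0.607.
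$$

The retained histories have probability $e^{-\tau}$, with

$$
\tau=G_D^2\sigma_L\,(0.697\,X+6.15\,X_v).
$$

Disjoint regions of a Poisson process are independent. The conditional mean loss in $\ln E$ is therefore at most $\ell=0.607\,G_D^2\sigma_LX$.

Equation (8) gives $H_1(0)=0$, $H_1'(0^+)=530$ and $H_1''=2260-1200e^{-t}+70e^{-2t}>0$. Extended by zero, $H_1$ is thus convex and non-decreasing on the whole real line. Jensen's inequality shows that the mean response is at least $e^{-\tau}H_1(t-\ell)$.

As a function of $X$, this bound is a product of two non-negative, non-increasing convex functions, so it is itself convex. Replacing $X$ by its mean again gives a lower bound. A mean vertex depth of 2.0 km and $\langle\sec\theta\rangle=\ln5/0.8$ give $X=2.2\times10^{29}\ {\rm cm}^{-2}$.

We model the veto with $X_v=3.9\times10^{28}\ {\rm cm}^{-2}$, or 0.7 km of ice. This covers the mean path of 0.4 km inside the array [11] and a further 0.3 km outside it. These values give the first line of Eq. (9).

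**Spin 0.** Keep only particles that never scatter before the vertex. Since $\int_0^1y^{-3/4}k_0\,dy=2/9$, we have $\tau=\frac29G_D^2\sigma_LX$. Convexity of the exponential again allows the mean column to be used, giving the second line of Eq. (9).

## Appendix C. Neutrino background

Up-going through-going muons give a flux per flavour [20]

$$
\Phi_\nu=1.44\times10^{-18}\,(E/100\ {\rm TeV})^{-2.37}\ {\rm GeV^{-1}cm^{-2}s^{-1}sr^{-1}}.
$$

The charged-current (CC) cross section, averaged over neutrinos and antineutrinos, is approximately $1.95\times10^{-34}(E/100\ {\rm TeV})^{0.54}\ {\rm cm}^2$ [21].

A CC channel that deposits all its energy yields

$$
2\pi Tn\,(E\Phi_\nu\sigma_{\rm CC})_{100\,{\rm TeV}}\int_{60\,{\rm TeV}}^\infty\frac{dE}{E}\left(\frac{E}{100\ {\rm TeV}}\right)^{-0.83}M_{\rm eff}(E)=12.1
$$

down-going events, the integral being 502 Mton.

A channel that deposits a fraction $f$ is weighted by $\langle f^{0.83}\rangle\,\sigma/\sigma_{\rm CC}$. Typical deposited fractions give weights of about 1.0, 0.7 and 0.4 for $\nu_e$, $\nu_\tau$ and $\nu_\mu$ CC events. The three neutral-current channels together give about 0.4. Hence $b\simeq30$.

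This estimate omits atmospheric events and the Glashow resonance, and has an uncertainty of at least 20%. Its proximity to the 39 observed events is a check on our detector normalisation. The background-free limits do not depend on it.
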